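\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fos}{\ensuremath{\mathsf{FOS}}}
\newcommand{\BF}{\ensuremath{\mathtt{BestFit}}}
\newcommand{\FF}{\ensuremath{\mathtt{FirstFit}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\job}[2]{\langle #1,#2\rangle}

\title{An Optimal Online Algorithm for\\ Fixed-Order Scheduling with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \fos, the problem of meeting the deadlines of $n$ jobs with as few identical machines as possible when every machine must run its jobs in one prescribed order. The best known guarantee is the $O(\log n)$-approximation of Berger, Rouhani and Schr\"oder~\cite{BRS}. They also proved that First-Fit is a $2$-approximation for several special orders, and left open whether it is one for every order. We show that it is not: its ratio is $\Omega(\log n)$. Our main result is that the factor $2$ is nevertheless attained by Best-Fit, which uses at most $2\,\OPT-1$ machines on every instance. Best-Fit is online, and we prove that no online algorithm has a competitive ratio below $2$, even with randomization and an additive constant. Offline, no polynomial-time algorithm has an asymptotic ratio below $3/2$ unless $\mathbf{P}=\mathbf{NP}$.
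\end{abstract}

\section{Introduction}
\emph{Fixed-order scheduling with deadlines} (\fos) asks how many identical machines are needed to finish a list of jobs on time if no machine may reorder the list. The input consists of jobs $1,\dots,n$, all available at time $0$. Job $j$ has a positive integer processing time $p_j$ and an integer deadline $d_j\ge p_j$. A schedule assigns every job to a machine, and each machine runs its jobs back to back in increasing order of index. The schedule is feasible if every job completes by its deadline. The goal is a feasible schedule with the fewest machines.

The model arises whenever the order of service is imposed from outside, for instance by static priorities on a multiprocessor or by a first-come first-served rule. A dispatcher chooses the queue that a request joins, but cannot let it overtake the requests that are already there.

There are two natural greedy rules. Among the machines on which the next job would be on time, \FF\ takes the one with the smallest index, and \BF\ takes the one with the largest load. They have the same asymptotic ratio for bin packing~\cite{JDUGG}. We will see that they behave very differently for \fos.

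We treat the problem both offline and online. An offline algorithm sees the whole list. An online algorithm receives the jobs in the prescribed order and must assign each one, irrevocably, before seeing the next. Both greedy rules are online.

When all deadlines are equal, the order is irrelevant and \fos\ is bin packing, so the problem is $\mathbf{NP}$-hard. When all processing times are $1$, \FF\ is optimal~\cite{BRS}.

\subsection{Previous work}
If machines may reorder their jobs, the problem is machine minimization with a common release date, for which Yu and Zhang gave a $2$-approximation~\cite{YZ}. Bosman et al.\ studied a prescribed order with weighted completion time as the objective~\cite{BFOSS}.

\fos\ was introduced by Berger, Rouhani and Schr\"oder~\cite{BRS}. Call $d_j-p_j$ the slack of job $j$. They showed that Next-Fit has an unbounded ratio, and that \FF\ is a $2$-approximation in each of four cases: the slacks are non-increasing, the slacks are non-decreasing, the deadlines are non-increasing, or the optimum is at most $3$. For arbitrary orders they obtained an $O(\log n)$-approximation in $O(n^3)$ time from the greedy set cover algorithm. They suggested that \FF\ is a $2$-approximation for arbitrary orders, and left open both this statement and the existence of better algorithms. We are not aware of any later progress.

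When all slacks are equal, \fos\ is the ordered open-end bin packing problem of Yang and Leung~\cite{YL}. For that case, Balogh, Epstein and Levin~\cite{BEL} showed that the best absolute competitive ratio is $2$. They also gave an online algorithm with asymptotic ratio strictly below $2$, and an asymptotic approximation scheme.

\subsection{Our results}
We answer both questions of~\cite{BRS} and determine the optimal competitive ratio of \fos. Throughout, $\OPT$ is the minimum number of machines.

\begin{itemize}
\item In \S\ref{sec:bf}, we prove our main result: \BF\ uses at most $2\,\OPT-1$ machines, in $O(n\log n)$ time. This is the first constant-factor guarantee for arbitrary orders. The same argument shows that \BF\ is $2$-competitive for all concave load costs simultaneously, and that it needs only $\OPT$ machines if they run at speed $2$.

\item In \S\ref{sec:ff}, we show that the ratio of \FF\ is $\Omega(\log n)$. It is at least $5/2$ already on an instance with $46$ jobs.

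\item In \S\ref{sec:online}, we show that no randomized online algorithm has an asymptotic competitive ratio below $2$, so \BF\ is an optimal online algorithm. In \S\ref{sec:offline}, we show that an asymptotic approximation ratio below $3/2$ implies $\mathbf{P}=\mathbf{NP}$. Thus neither of the asymptotic results of~\cite{BEL} extends to unequal slacks, the second unless $\mathbf{P}=\mathbf{NP}$.
\end{itemize}

Our analysis compares the loads of \BF\ with those of an optimal schedule at all scales at once, by means of a concave function that we call the profile. Such comparisons belong to the theory of majorization~\cite{MOA}, and approximate majorization has been used before in online load balancing~\cite{GMP}. The step specific to \fos\ is that profiles have integer slopes. This lets us deduce an inequality on a whole interval from its two endpoints.

Proofs that do not directly follow their statements appear in Appendix~\ref{app}.

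\section{Preliminaries}
Machines are numbered $1,2,\dots$ and are initially empty. The \emph{load} of a machine is the total processing time assigned to it so far. We write $z^+$ for $\max\{z,0\}$.

\begin{definition}
The \emph{slack} of job $j$ is $s_j=d_j-p_j$. Job $j$ \emph{fits} on a machine if the jobs of smaller index on that machine have total processing time at most $s_j$.
\end{definition}

A schedule is feasible exactly when every job fits on its machine. Every job fits on an empty machine. We may describe a job by its processing time and slack.

\begin{definition}
The \emph{profile} of a finite multiset $L$ of nonnegative loads is the function
\[
P(x)=\sum_{\ell\in L}\min\{\ell,x\},\qquad x\ge 0 .
\]
We denote its right derivative by $P'$.
\end{definition}

\begin{observation}\label{obs:profile}
Let $P$ be a profile.
\begin{enumerate}
\item[(1)] $P$ is continuous and piecewise linear, and $P'(x)$ is the number of loads greater than $x$. In particular, $P'$ is integer-valued and non-increasing.
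\item[(2)] Raising one load from $\ell$ to $\ell+p$ increases $P(x)$ by $\min\{p,(x-\ell)^+\}$. Opening a machine is the case $\ell=0$.
\end{enumerate}
\end{observation}
\begin{proof}
The term $\min\{\ell,x\}$ has right derivative $1$ for $x<\ell$ and $0$ for $x\ge\ell$. The difference $\min\{\ell+p,x\}-\min\{\ell,x\}$ equals $0$ for $x\le\ell$, equals $x-\ell$ for $\ell\le x\le\ell+p$, and equals $p$ afterwards.
\end{proof}

An online algorithm has \emph{asymptotic competitive ratio} at most $R$ if, for some constant $\beta$, it uses at most $R\cdot\OPT+\beta$ machines on every instance. For a randomized algorithm we take the expectation, with the instance fixed in advance. Asymptotic approximation ratios are defined in the same way.

\section{A $2$-competitive algorithm for \fos}\label{sec:bf}
Algorithm~\ref{alg:bf} states \BF. If the loads are kept in a balanced search tree, each job takes $O(\log n)$ operations. Nothing in this section requires the input to be integral.

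\begin{algorithm}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{Job $j$; the current loads}
\Output{A machine for $j$}
\BlankLine
$A\leftarrow$ the nonempty machines with load at most $s_j$\;
\lIf{$A\neq\emptyset$}{$i\leftarrow$ a machine of largest load in $A$}
\lElse{$i\leftarrow$ an empty machine}
add $p_j$ to the load of $i$\;
\Return $i$\;
\caption{\BF}\label{alg:bf}
\end{algorithm}

Let $F_j$ be the profile of the loads of \BF\ after the first $j$ jobs. In \S\ref{sec:compare}, we give a condition under which another sequence of profiles stays above $F_j$. In \S\ref{sec:guarantees}, we build such a sequence from an optimal schedule.

\subsection{Comparing profiles}\label{sec:compare}
Two concave functions that are ordered at the ends of an interval may cross inside it. Profiles cannot do so when the slope of the lower one varies by at most $1$.

\begin{lemma}\label{lem:ends}
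Let $F$ and $G$ be profiles and let $0\le a<b$. Suppose that, for some integer $k$, we have $k\le F'(x)\le k+1$ for all $x\in[a,b)$. If $F(a)\le G(a)$ and $F(b)\le G(b)$, then $F\le G$ on $[a,b]$.
\end{lemma}
\begin{proof}
Suppose that $F(x)>G(x)$ for some $x\in(a,b)$. Since $F(a)\le G(a)$, there is a point $z\in[a,x)$ with $G'(z)<F'(z)\le k+1$. As $G'$ is integer-valued and non-increasing, $G'\le k$ from $z$ on. Hence $G'\le F'$ on $[x,b)$, and
\[
F(b)-G(b)\ge F(x)-G(x)>0,
\]
a contradiction.
\end{proof}

The next lemma is the only place where the best-fit rule is used. It says that a competing sequence of profiles has to pay for job $j$ only at the points $x\ge s_j$.

\begin{lemma}\label{lem:compare}
Let $G_0\le G_1\le\dots\le G_n$ be profiles such that, for every job $j$,
\begin{equation}\label{eq:pay}
G_j(x)-G_{j-1}(x)\ge\min\{p_j,x\}\qquad\text{for all }x\ge s_j .
\end{equation}
Then $F_j\le G_j$ for every $j$.
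\end{lemma}
\begin{proof}
We use induction on $j$, starting from $F_0=0\le G_0$. Let $\ell\le s_j$ be the load of the machine chosen for job $j$, just before the job is added. By Observation~\ref{obs:profile},
\[
F_j(x)=F_{j-1}(x)+\min\{p_j,(x-\ell)^+\}.
\]
For $x\le\ell$, this gives $F_j(x)=F_{j-1}(x)\le G_{j-1}(x)\le G_j(x)$. For $x\ge s_j$, it gives
\[
F_j(x)\le G_{j-1}(x)+\min\{p_j,x\}\le G_j(x).
\]

It remains to treat $\ell<x<s_j$. By the best-fit rule, no load lies in $(\ell,s_j]$ when job $j$ arrives. Let $k$ be the number of loads greater than $s_j$ at that moment. Then $F_{j-1}'=k$ on $[\ell,s_j)$. Only one load increases, so $F_j'\in\{k,k+1\}$ on this interval. We have already shown that $F_j\le G_j$ at $\ell$ and at $s_j$, and Lemma~\ref{lem:ends} completes the step.
\end{proof}

\subsection{The guarantees}\label{sec:guarantees}
We obtain the profiles $G_j$ by replacing every machine of a feasible schedule with two machines, each carrying half of its load.

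\begin{lemma}\label{lem:halves}
Fix any feasible schedule, and let $Q_j$ be the profile of its loads restricted to the first $j$ jobs. Then $F_j(x)\le Q_j(2x)$ for all $j$ and all $x\ge0$.
\end{lemma}
\begin{proof}
Put $G_j(x)=Q_j(2x)$. Since $\min\{\ell,2x\}=2\min\{\ell/2,x\}$, this is the profile of the multiset that contains two copies of $\ell/2$ for each load $\ell$. Clearly $G_{j-1}\le G_j$. Let $\ell^*\le s_j$ be the start time of job $j$ in the fixed schedule. For $x\ge s_j$ we have $2x-\ell^*\ge x$, and so
\[
G_j(x)-G_{j-1}(x)=\min\{p_j,2x-\ell^*\}\ge\min\{p_j,x\}.
\]
Thus Lemma~\ref{lem:compare} applies.
\end{proof}

\begin{theorem}\label{thm:bf}
On every nonempty instance of \fos, \BF\ uses at most $2\,\OPT-1$ machines.
\end{theorem}
\begin{proof}
Let $K$ be the number of machines used by \BF, and assume that $K\ge2$. Let $j$ be the job that opens the last machine. When it arrives, all $K-1$ positive loads exceed $s_j$. Let $x>s_j$ be the smallest of them, so that $F_{j-1}(x)=(K-1)x$.

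Apply Lemma~\ref{lem:halves} to an optimal schedule. The machine that runs $j$ in that schedule contributes at most $s_j<x$ to $Q_{j-1}(2x)$. Each of the other $\OPT-1$ machines contributes at most $2x$. Therefore
\[
(K-1)x\le Q_{j-1}(2x)<(2\,\OPT-1)x ,
\]
which gives $K<2\,\OPT$.
\end{proof}

The bound is attained for every value of $\OPT$. Example~1 of~\cite{BRS} has equal slacks and optimum $k+1$, and \FF\ uses $2k+1$ machines on it. With equal slacks, a job fits on at most one nonempty machine under either rule, so the two rules coincide.

The comparison of profiles has two further consequences.

\begin{corollary}\label{cor:concave}
Let $c$ be a non-decreasing concave function on $[0,\infty)$ with $c(0)=0$, and let the cost of a schedule be the sum of $c(\ell)$ over its loads $\ell$. The cost of \BF\ is at most twice the cost of any feasible schedule.
\end{corollary}

\begin{corollary}\label{cor:speed}
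On machines of speed $2$, \BF\ uses no more machines than an optimal schedule at speed $1$.
\end{corollary}

\section{Lower bounds for general \fos\ instances}\label{sec:lower}
We now prove three lower bounds: for \FF\ in \S\ref{sec:ff}, for all online algorithms in \S\ref{sec:online}, and for polynomial-time algorithms in \S\ref{sec:offline}. All three use jobs on many different scales.

\subsection{A lower bound for \FF}\label{sec:ff}
We use jobs for which only the last job on a machine matters.

\begin{definition}
For integers $0\le a<b$, let $\job{a}{b}$ be the job with processing time $2^b$ and slack $2^{a+1}-1$. The \emph{level} of a machine is $b$ if its last job is $\job{a}{b}$, and $0$ if it is empty. For a sequence $I$ of such jobs and an integer $h\ge0$, the sequence $I+h$ is obtained by replacing each $\job{a}{b}$ with $\job{a+h}{b+h}$.
\end{definition}

\begin{lemma}\label{lem:levels}
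Suppose that all jobs have this form and that the schedule so far is feasible.
\begin{enumerate}
\item[(1)] The job $\job{a}{b}$ fits on a machine if and only if the level of the machine is at most $a$.
\item[(2)] On machines whose levels are all at most $h$, the feasible assignments of $I+h$ are exactly the feasible assignments of $I$ to empty machines. Moreover, \FF\ makes the same choices in both cases.
\end{enumerate}
\end{lemma}

On such instances, feasible sets of jobs are the chains of a partial order. Kierstead showed that First-Fit chain partitioning can be arbitrarily bad on general orders~\cite{Kie}. His result does not apply directly, because our orders and their presentation are restricted.

Let $I_0$ consist of the single job $\job{0}{1}$. Given $I_k$, put $h=3^k$ and let $I_{k+1}$ be the concatenation of four phases:
\begin{enumerate}
\item[(P1)] the sequence $I_k$;
\item[(P2)] $2^k$ copies of the job $\job{0}{2h}$;
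\item[(P3)] the sequence $I_k+2h$;
\item[(P4)] the sequence $I_k+h$.
\end{enumerate}
By induction, $I_k$ has $2\cdot3^k-2^k$ jobs, and each of them satisfies $a<b\le3^k$. For example,
\[
I_1=\job{0}{1},\ \job{0}{2},\ \job{2}{3},\ \job{1}{2}.
\]

A good schedule runs (P3) on the machines of (P2), which keeps the machines of (P1) available for (P4). \FF\ runs (P3) on the machines of (P1) instead, and then has no machine left for (P4).

\begin{lemma}\label{lem:rec}
The instance $I_k$ has a feasible schedule on $2^k$ machines, while \FF\ uses exactly $(1+k/2)\,2^k$ machines on it.
\end{lemma}

\begin{theorem}\label{thm:ff}
For infinitely many $n$, there is an instance of \fos\ with $n$ jobs on which \FF\ uses at least $\bigl(1+\frac12\log_3(n/2)\bigr)\OPT$ machines.
\end{theorem}
\begin{proof}
The instance $I_k$ has $n\le2\cdot3^k$ jobs, so $k\ge\log_3(n/2)$. Now apply Lemma~\ref{lem:rec}.
\end{proof}

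All numbers in $I_k$ have $O(n)$ bits. The instance $I_3$ has $46$ jobs and can be scheduled on $8$ machines, whereas \FF\ uses $20$.

\subsection{A lower bound for online algorithms}\label{sec:online}
In the known bad instances with equal slacks, such as Example~1 of~\cite{BRS}, the optimum sets a small job aside to make room for a large one. With unequal slacks, we can hide which job has to be set aside.

Fix integers $k\ge2$ and $q\ge1$. We define a random instance with $q$ rounds. Round $g$ has an interval $[u,v]$ with integer endpoints and length $(k+1)^{q-g+1}$. The first interval is $[0,(k+1)^q]$. Within a round, put
\[
e_i=v-i\cdot\frac{v-u}{k+1}\qquad(1\le i\le k).
\]
These are integers with $v>e_1>\dots>e_k>u$. Draw $r$ uniformly from $\{2,\dots,k\}$, independently of the earlier rounds. The round consists of the following jobs, in this order.
\begin{enumerate}
\item[(1)] Jobs $y_1,\dots,y_r$, where $y_i$ has processing time $2^{e_i}$ and slack $2^v-1$.
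\item[(2)] A job $z$ with processing time $2^v$ and slack $2^u+\sum_{i<r}2^{e_i}$.
\end{enumerate}
The interval of the next round is $[e_r,e_{r-1}]$.

\begin{lemma}\label{lem:opt}
Every outcome of this construction can be scheduled on $q+1$ machines.
\end{lemma}

\begin{lemma}\label{lem:alg}
Every deterministic online algorithm uses at least $\bigl(2-\frac1{k-1}\bigr)q$ machines in expectation on this instance.
\end{lemma}

\begin{theorem}\label{thm:online}
The optimal asymptotic competitive ratio for \fos\ is exactly $2$, for both deterministic and randomized algorithms.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:bf}. For the lower bound we use Yao's averaging argument~\cite{Yao}. Suppose that a randomized algorithm uses at most $R\cdot\OPT+\beta$ machines in expectation on every instance, where $R\ge0$. Run it on the random instance above. Lemma~\ref{lem:alg} holds for every outcome of its coins, so Lemma~\ref{lem:opt} gives
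\[
\Bigl(2-\frac1{k-1}\Bigr)q\le R(q+1)+\beta .
\]
Letting first $q$ and then $k$ tend to infinity yields $R\ge2$.
\end{proof}

\subsection{A lower bound for offline algorithms}\label{sec:offline}
The usual reduction from \textsc{Partition}~\cite{Karp} shows that it is hard to distinguish two bins from three. In \fos, copies of that instance can be prevented from sharing machines, so the gap survives an additive constant.

\begin{theorem}\label{thm:offline}
Unless $\mathbf{P}=\mathbf{NP}$, no polynomial-time algorithm for \fos\ has an asymptotic approximation ratio below $3/2$.
\end{theorem}
\begin{proof}
Suppose that an algorithm uses at most $(3/2-\varepsilon)\OPT+\beta$ machines, where $\varepsilon>0$ and $\beta\ge0$. Fix an integer $q>\beta/(2\varepsilon)$. Let $a_1,\dots,a_t$ be positive integers with sum $2B$, none greater than the integer $B$. For $g=1,\dots,q$, in this order, list $t$ jobs with processing times $a_iB^{q-g}$ and common deadline $B^{q-g+1}$.

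Every job of copy $g$ has processing time at least $B^{q-g}$. Every job of a later copy has slack at most $(B-1)B^{q-g-1}<B^{q-g}$. Hence no machine runs jobs from two copies.

If the $a_i$ split into two parts of sum $B$, then $\OPT=2q$, and the algorithm uses at most $3q-2\varepsilon q+\beta<3q$ machines. Otherwise every copy needs at least three machines, so $\OPT\ge3q$. The algorithm therefore decides \textsc{Partition}.
\end{proof}

\section{Concluding remarks}
We have shown that \BF\ is an optimal online algorithm for \fos, with ratio $2$, and that \FF\ has no constant ratio. Two questions are not resolved here. First, the best polynomial-time approximation ratio lies between $3/2$ and $2$ if $\mathbf{P}\ne\mathbf{NP}$, and we do not know its value. By Theorem~\ref{thm:online}, any improvement on $2$ must look ahead in the list. Second, we have no matching upper bound for \FF: is its ratio $\Theta(\log n)$? It would also be interesting to extend the comparison of profiles to jobs with release dates.

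\begin{thebibliography}{11}

\bibitem{BEL}
J.~Balogh, L.~Epstein, and A.~Levin.
\newblock More on ordered open end bin packing.
\newblock \emph{Journal of Scheduling}, 24, 2021.

\bibitem{BRS}
A.~Berger, A.~Rouhani, and M.~Schr\"oder.
\newblock Fixed order scheduling with deadlines.
\newblock arXiv:2412.10760, 2024.

\bibitem{BFOSS}
T.~Bosman, D.~Frascaria, N.~Olver, R.~Sitters, and L.~Stougie.
\newblock Fixed-order scheduling on parallel machines.
\newblock In \emph{IPCO}, 2019.

\bibitem{GMP}
A.~Goel, A.~Meyerson, and S.~Plotkin.
\newblock Approximate majorization and fair online load balancing.
\newblock \emph{ACM Transactions on Algorithms}, 1(2), 2005.

\bibitem{JDUGG}
D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and R.~L. Graham.
\newblock Worst-case performance bounds for simple one-dimensional packing algorithms.
\newblock \emph{SIAM Journal on Computing}, 3(4), 1974.

\bibitem{Karp}
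R.~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In \emph{Complexity of Computer Computations}, 1972.

\bibitem{Kie}
H.~A. Kierstead.
\newblock Recursive ordered sets.
\newblock In \emph{Combinatorics and Ordered Sets}, Contemporary Mathematics 57, 1986.

\bibitem{MOA}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold.
\newblock \emph{Inequalities: Theory of Majorization and Its Applications}.
\newblock Springer, second edition, 2011.

\bibitem{YL}
J.~Yang and J.~Y.-T. Leung.
\newblock The ordered open-end bin-packing problem.
\newblock \emph{Operations Research}, 51(5), 2003.

\bibitem{Yao}
A.~C.-C. Yao.
\newblock Probabilistic computations: toward a unified measure of complexity.
\newblock In \emph{FOCS}, 1977.

\bibitem{YZ}
G.~Yu and G.~Zhang.
\newblock Scheduling with a minimum number of machines.
\newblock \emph{Operations Research Letters}, 37(2), 2009.

\end{thebibliography}

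\appendix
\section{Missing proofs}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:concave}]
Let $L$ be the multiset of positive loads of \BF, and let $L^*$ be that of a feasible schedule. Let $x_1<\dots<x_t$ be the distinct values among the elements of $L$ and the halves of the elements of $L^*$. Interpolate $c$ linearly through the points $0,x_1,\dots,x_t$, and extend the result by a constant beyond $x_t$. This function is concave and non-decreasing, and it vanishes at $0$. It therefore equals $\sum_i\gamma_i\min\{\cdot\,,x_i\}$, where $\gamma_i\ge0$ is the drop in its slope at $x_i$. By Lemma~\ref{lem:halves},
\[
\sum_{\ell\in L}c(\ell)=\sum_i\gamma_iF_n(x_i)\le\sum_i\gamma_iQ_n(2x_i)=2\sum_{\ell\in L^*}c(\ell/2)\le2\sum_{\ell\in L^*}c(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:speed}]
At speed $2$, job $j$ has processing time $p_j/2$ and slack $d_j-p_j/2\ge d_j/2$. Let $F_j$ refer to the run of \BF\ on this instance. Let $G_j$ be the profile of the halved loads of an optimal unit-speed schedule, restricted to the first $j$ jobs.

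Job $j$ raises one halved load by $p_j/2$, to a value of at most $d_j/2$. Hence $G_j(x)-G_{j-1}(x)=p_j/2$ for all $x\ge d_j/2$, so~\eqref{eq:pay} holds for the faster instance. Lemma~\ref{lem:compare} gives $F_n\le G_n$. Both functions vanish at $0$, so $F_n'(0)\le G_n'(0)$. These two derivatives are the numbers of machines used.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
We prove (1) by induction on the number of scheduled jobs, together with the claim that the values $b$ strictly increase along each machine. An empty machine has level $0$ and accepts every job. By the claim, the load of a nonempty machine of level $c$ is a sum of distinct powers of $2$, the largest being $2^c$. It therefore lies in $[2^c,2^{c+1}-1]$, and it is at most $2^{a+1}-1$ exactly when $c\le a$. If the job $\job{a}{b}$ is then added, we have $b>a\ge c$, so the claim is preserved.

For (2), every job of $I+h$ has first entry at least $h$. By (1), it fits on each machine that has not yet received a job of $I+h$, just as every job of $I$ fits on an empty machine. On any other machine, both sides of the comparison in (1) are shifted by $h$. So corresponding jobs fit on the same machines at every step.
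\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Both statements hold for $k=0$. Assume them for $k$, put $h=3^k$, and let $f=(1+k/2)2^k$.

To schedule $I_{k+1}$, take two groups of $2^k$ machines. The first group runs (P1), after which its levels are at most $h$. By Lemma~\ref{lem:levels}(2), it can then run (P4). Each machine of the second group runs one job of (P2) and reaches level $2h$. By the same lemma, this group can then run (P3). This uses $2^{k+1}$ machines.

We now follow \FF\ through the four phases.
\begin{enumerate}
\item[(P1)] It uses machines $1,\dots,f$ and leaves their levels in $[1,h]$.
\item[(P2)] These jobs fit only on empty machines. They open machines $f+1,\dots,f+2^k$ and leave them at level $2h$.
\item[(P3)] All levels are at most $2h$ at the start of this phase, so \FF\ repeats its choices from (P1). Each of the machines $1,\dots,f$ receives a job and ends at a level above $2h$.
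\item[(P4)] Every job of this phase has first entry at most $2h-1$, so it fits on none of the first $f+2^k$ machines. On the remaining machines, which are empty, \FF\ again repeats its choices from (P1) and opens $f$ of them.
\end{enumerate}
The total is $2f+2^k=\bigl(1+(k+1)/2\bigr)2^{k+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
In round $g$, assign $y_1,\dots,y_{r-1}$ and $z$ to machine $g$, and assign $y_r$ to machine $g+1$. The job $y_r$ is the first on its machine, so it fits.

Let $[u,v]$ be the interval of round $g$. When this round begins, machine $g$ is empty if $g=1$. Otherwise it holds only the job $y_r$ of the previous round, whose processing time is $2^u$ by the choice of the interval. Hence $z$ starts no later than $2^u+\sum_{i<r}2^{e_i}$, which is its slack. This number is a sum of distinct powers of $2$ with exponents in $[0,v)$, so it is at most $2^v-1$. The jobs $y_1,\dots,y_{r-1}$ start before $z$, so they fit as well.
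\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
Say that a machine is \emph{spent} in a round if it receives $z$ or one of $y_1,\dots,y_{r-1}$ in that round. Its load is then at least $2^{e_{r-1}}$. Every later interval is contained in $[e_r,e_{r-1}]$, and all slacks of a round with interval $[u,v]$ are smaller than $2^v$. A spent machine therefore receives no job in any later round, and no machine is spent twice.

At least one machine is spent in each round. Suppose that exactly one is. Then $y_1,\dots,y_{r-1}$ and $z$ share a machine. The job $y_r$ must be elsewhere, since otherwise $z$ would start no earlier than
\[
\sum_{i\le r}2^{e_i}>2^u+\sum_{i<r}2^{e_i}
\]
and would miss its deadline. So $y_r$ is the first job of the round that is not placed with $y_1$.

Condition on the earlier rounds, and imagine presenting all of $y_1,\dots,y_k$ to the algorithm. Let $\rho$ be the least $i$ such that $y_i$ is not placed with $y_1$, and put $\rho=\infty$ if there is none. The data of these jobs do not depend on $r$, and neither does $\rho$. Since the algorithm is online, it places $y_1,\dots,y_r$ in the actual round just as it does in the imagined one. Hence exactly one machine is spent only if $r=\rho$, which has probability at most $1/(k-1)$.

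The expected number of machines spent in each round is thus at least $2-1/(k-1)$. Summing over the $q$ rounds proves the lemma.
\end{proof}

\end{document}
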